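\documentclass[12pt]{article}
\title{On the dfg/fsg decomposition in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\pCF}{p\mathrm{CF}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\stab}{stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

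\begin{document}
\maketitle

\begin{abstract}
Pillay, Yao and Zhang showed that a definably amenable group definable in a $p$-adically closed field has a definable normal dfg subgroup with definable fsg quotient. We give a short proof of this theorem, and of their theorem that every definable group has a dfg subgroup with definably compact quotient. The argument counts transcendence degrees of limits along definable types. It uses no algebraic groups or Lie algebras, and it assumes neither the commutative case nor the Peterzil--Steinhorn theorem.
\end{abstract}

\section{Introduction}

We first recall the notions involved and what is known about them, and then state the results and describe the proof.

Let $G$ be a group definable in a monster model of a complete theory. It is \emph{definably amenable} if its definable subsets carry a left-invariant finitely additive probability measure \cite{HPP}. It has \emph{dfg} (a definable $f$-generic type) if, for some global type $q$ on $G$, all left translates of $q$ are definable over one small model. Replacing ``definable over'' by ``finitely satisfiable in'' gives \emph{fsg} (finitely satisfiable generics).

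In $o$-minimal expansions of real closed fields, work of Conversano and Pillay \cite{CP} shows that a definably amenable group has a normal dfg subgroup with fsg quotient. Pillay and Yao asked if this holds in all distal theories \cite[Question 1.19]{PY}.

For the theory $\pCF$ of the field $\Qp$, Johnson and Yao \cite{JY2} settled the commutative case, using their $p$-adic Peterzil--Steinhorn theorem \cite{JY1}, which they later extended to all definable groups \cite{JY3}. The general case is the main theorem of Pillay, Yao and Zhang \cite[Theorem A]{PYZ}, and the later papers \cite{YZ,Zhang} build on it. Our purpose is to give a simpler proof.

\begin{theoremA}[= Theorem \ref{thm-decomposition}]
Let $G$ be a definably amenable group definable in a $p$-adically closed field $M$. Then there is an exact sequence
\[
1\to H\to G\to C\to 1
\]
of $M$-definable groups and $M$-definable homomorphisms in which $H$ has dfg and $C$ has fsg.
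\end{theoremA}

A \emph{dfg component} of $G$ is a definable dfg subgroup of the largest possible dimension. The same argument yields the description of these subgroups in \cite[Theorems 6.4 and 8.18]{PYZ}, which is Theorem C of that paper.

\begin{theoremB}[= Theorems \ref{thm-cocompact} and \ref{thm-components}]
Let $G$ be any group definable in a $p$-adically closed field $M$. Then $G$ has an $M$-definable dfg component. A definable dfg subgroup $H$ is a dfg component if and only if $G/H$ is definably compact. Any two dfg components are commensurable up to conjugation.
\end{theoremB}

The proof of Theorem A in \cite{PYZ} follows the algebraic structure of $G$. The adjoint representation reduces the problem to solvable and semisimple groups. The solvable case rests on \cite{JY2,JY3}, on the definability of dfg in families, and on automorphism groups of compact $p$-adic analytic groups. The semisimple case rests on the Kneser--Tits conjecture over $p$-adically closed fields. Theorem B is then deduced with more algebraic group theory.

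We go in the opposite order and need none of these ingredients. (In particular, we neither use nor reprove the Kneser--Tits statement.) There are two steps.

The first step finds a dfg subgroup with definably compact quotient in an arbitrary $G$. For a definable type $q$ on $G$ and a definable function $f$, let $f^q(g)$ be the limit of $f(gx)$ along $q(x)$. As $f$ varies, these limits form a field. We choose $q$ so that the largest transcendence degree of these fields is as small as possible. The stabilizer of each $f^q$ is then cocompact, since going to infinity modulo the stabilizer would lower that degree. If one of the stabilizers has smaller dimension than $G$, we use induction. If none does, $G$ itself has dfg.

The second step uses amenability. We show that an invariant measure gives full mass to every uniform neighborhood of the commensurator of the subgroup just found. The same is then true of each coset of the commensurator, so there is only one coset. Theorem A follows by intersecting conjugates.

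Both steps rest on Lemma \ref{lem-domination}, a short computation with quantifier elimination. Beyond the basic theory of dimension and definable compactness, we quote two results, both also used in \cite{PYZ}: quotients by dfg subgroups are definable \cite{AGJ}, and definably compact groups have fsg \cite{J}. Neither enters the first step.

Several of the ideas have earlier sources. Our stabilizers are variants of the $\mu$-stabilizers of Peterzil and Starchenko \cite{PSta}, which go back to \cite{PSte} and were adapted to $\pCF$ in \cite{JY1}. Studying a curve at infinity through the valuation given by its generic translate is a device of Luna and Vust \cite{LV}. Lemma \ref{lem-domination} is an elementary case of residue field domination; see \cite{EHS,V}. The second step is analogous to Furstenberg's proof of the Borel density theorem \cite{F}, and Lemma \ref{lem-null} is close to a special case of the theorem of Simon and Starchenko \cite{SS} that non-forking formulas extend to definable types. From \cite{PYZ} we take the ideas of obtaining finite orbits as limits of a dfg type, of considering the commensurator, and of intersecting conjugates (Proposition 6.3, Lemma 9.1 and Lemma 8.2 there). We prove all that we need of these.

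\subsection*{Notation}

We work in a monster model $\M$ of $\pCF$, in the language of rings, and $M\prec\M$ is a small model. Definable sets live in the field sort and are identified with their $\M$-points. Global types are realized in elementary extensions of $\M$. The valuation is $v$, the value group of a model $N$ is $\Gamma_N$, and $\PP(N)=N\cup\{\infty\}$. We put $N\langle a\rangle=\dcl(N,a)$. If $q$ is an $M$-definable type and $N\succ M$, then $q|N$ is the type over $N$ given by the same definitions. Juxtaposition of group elements always means their product.

\subsection*{Outline}

Section \ref{sec-prelim} collects background and proves two lemmas on standard parts. Section \ref{sec-cocompact} constructs a cocompact dfg subgroup. Section \ref{sec-actions} treats finite orbits and null sets. Section \ref{sec-main} completes the proofs of Theorems A and B.

\section{Preliminaries}\label{sec-prelim}

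\subsection{Definable sets and dimension}

Let $P_m$ be the group of nonzero $m$-th powers. It has finite index in the multiplicative group, each of its cosets contains a rational number, and it contains a $\emptyset$-definable neighborhood of $1$. The theory $\pCF$ eliminates quantifiers once the $P_m$ are named \cite{Mac}, and it has definable Skolem functions \cite{vdD}. Thus every definably closed set is a model.

Model-theoretic algebraic closure is relative field-theoretic algebraic closure. We write $\dim(a/A)$ for transcendence degree. For an $A$-definable set $X$, $\dim X$ is the maximum of $\dim(a/A)$ for $a\in X$, and points attaining it are \emph{generic} over $A$. Dimension is additive, invariant under definable bijections, and definable in families, and nonempty open definable subsets of $\M^k$ have dimension $k$; see \cite[Section 2]{HP}. We say that a definable property holds for \emph{almost all} $x\in X$ if it fails on a set of dimension less than $\dim X$, where $\dim\emptyset=-\infty$.

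\subsection{Definable compactness and definable groups}

A definable topological space is \emph{definably compact} if every downward directed definable family of nonempty closed sets has a common point. This property passes to closed definable subsets, finite unions and products, and continuous definable images \cite[Fact 2.2]{JY1}. The space $\PP$ is definably compact.

\begin{fact}\label{fact-groups}
Let $G$ be an $M$-definable group of dimension $n$.
\begin{enumerate}
\item[(i)] $G$ has a canonical Hausdorff group topology, given by finitely many $M$-definable charts onto open subsets of $\M^n$ \cite[Lemma 3.8]{P}, \cite[Section 2.4]{JY1}.
\item[(ii)] Definable subgroups are closed and carry the induced topology, and surjective definable homomorphisms are continuous \cite[Fact 2.12, Corollary 2.17]{JY3}.
\item[(iii)] $G$ is the union of an increasing $M$-definable family $(B_\gamma)_{\gamma\in\Gamma_\M}$ of open definably compact sets. Every definably compact subset of $G$ lies in some $B_\gamma$ \cite[Propositions 2.8 and 2.10]{JY1}.
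\end{enumerate}
\end{fact}

\begin{definition}
A definable subgroup $H\le G$ is \emph{cocompact} if $G=BH$ for some definably compact set $B\sq G$.
\end{definition}

This is equivalent to definable compactness of $G/H$ in the quotient topology, since the images of the $B_\gamma$ form an increasing open cover of $G/H$ by definably compact sets. Subgroups of finite index are cocompact, and so are conjugates and definable overgroups of cocompact subgroups. Cocompactness is transitive: if $G=BS$ and $S=B'H$, then $G=BB'H$.

The next two facts are used only in Section \ref{sec-main}.

\begin{fact}[{\cite[Theorem 1.12]{AGJ}}]\label{fact-quotient}
If $H$ is a definable dfg subgroup of a definable group $G$, then $G/H$ is definable. That is, there is a definable map from $G$ to some $\M^k$ whose nonempty fibers are the left cosets of $H$.
\end{fact}

If $G$ and $H$ are $M$-definable, the map can be taken $M$-definable, because the requirement on its parameters is first order over $M$.

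\begin{fact}[{\cite[Theorem 1.2]{J}}]\label{fact-fsg}
A definable group has fsg if and only if it is definably compact.
\end{fact}

\subsection{Standard parts}

Call an extension $N\prec N'$ \emph{tame} if every finite tuple from $N'$ has a definable type over $N$. For example, $N\prec N\langle a\rangle$ is tame when $\tp(a/N)$ is definable.

\begin{fact}[{\cite[Theorem 1.14]{AGJ}}]\label{fact-st}
Let $N\prec N'$ be tame, and let $X$ be an $N$-definable, Hausdorff, definably compact space. For each $b\in X(N')$ there is a unique point $\st_N(b)\in X(N)$ all of whose $N$-definable neighborhoods contain $b$.
\end{fact}

It follows from the definition that $\st_N(b)$ lies in each $N$-definable closed set containing $b$, that $\st_N$ can be computed coordinatewise in a chart around $\st_N(b)$, and that $\st_N\circ\st_{N'}=\st_N$ in a tower of tame extensions.

For the rest of this section let $M\prec N\prec N'$, with $N\prec N'$ tame, and write $\st=\st_N$. We allow $N=\M$. An element $u\in N'$ is \emph{bounded} if $v(u)\ge\gamma$ for some $\gamma\in\Gamma_N$, or equivalently if $\st(u)\neq\infty$ in $\PP$. The bounded elements form a valuation ring, on which $\st$ is a ring homomorphism fixing $N$. So for a field $M\sq L\sq N'$, the set
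\[
\res_N(L)=\st(L)\setminus\{\infty\}
\]
is a field between $M$ and $N$. Since $P_m$ is a neighborhood of $1$,
\begin{equation}\label{eq-powers}
u/\st(u)\in P_m\quad\text{for all $m$, whenever }\st(u)\ne0,\infty .
\end{equation}

\begin{lemma}\label{lem-degree}
Let $M\prec L\prec N'$ with $\dim(L/M)$ finite. Then $\dim(\res_N(L)/M)\le\dim(L/M)$. If equality holds, then every element of $L$ is bounded and $\st\colon L\to N$ is elementary.
\end{lemma}

\begin{proof}
Let $u$ be a tuple of bounded elements of $L$ such that $\st(u)$ is a transcendence basis of $\res_N(L)$ over $M$. For every nonzero polynomial $Q$ over $M$ we have $\st(Q(u))=Q(\st(u))\ne0$. Hence $u$ is algebraically independent over $M$, which gives the inequality, and the field $M(u)$ consists of bounded elements. If equality holds, then $L$ is algebraic over $M(u)$. As valuation rings are integrally closed, $L$ consists of bounded elements too. So $\st$ is a field embedding on $L$, and it is elementary by \eqref{eq-powers} and quantifier elimination.
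\end{proof}

\begin{lemma}\label{lem-domination}
Let $b$ be a tuple from $N'$ and put $F=\res_N(M\langle b\rangle)$. Let $y$ be a finite tuple of bounded elements of $N'$ such that $\dim(\st(y)/F)\ge\dim(y/M)$. If $y'$ is a tuple from $N$ with $y'\equiv_F\st(y)$, then $y'\equiv_{M\langle b\rangle}y$.
\end{lemma}

\begin{proof}
Equality holds in Lemma \ref{lem-degree} for $L=M\langle y\rangle$, so $y\equiv_M\st(y)\equiv_M y'$. Choose a subtuple of $y$ which is a transcendence basis of $L$ over $M$. One $M$-definable function recovers each of $y$, $\st(y)$, $y'$ from its corresponding subtuple. Passing to these subtuples, we may assume that $\st(y)$, and hence $y'$, is algebraically independent over $F$.

Let $Q$ be a nonzero polynomial over $M\langle b\rangle$, and let $\lambda$ be a coefficient of least valuation. The coefficients of $Q/\lambda$ are bounded and one of them is $1$, so their standard parts give a nonzero polynomial $R$ over $F$. Then
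\[
\st(Q(y)/\lambda)=R(\st(y))\ne0,\qquad \st(Q(y')/\lambda)=R(y')\ne0 .
\]
The elements $R(\st(y))$ and $R(y')$ have the same type, so they lie in the same coset of each $P_m$. By \eqref{eq-powers}, $Q(y)$ and $Q(y')$ are nonzero and lie in the same coset of each $P_m$. Now apply quantifier elimination.
\end{proof}

\section{Cocompact subgroups with definable $f$-generics}\label{sec-cocompact}

From now on $G$ is an $M$-definable group of dimension $n$.

\subsection{Limits along a definable type}

Let $\cF$ be the set of $M$-definable functions $G\to\PP$, and let $q$ be an $M$-definable global type on $G$. For $f\in\cF$ and $g\in G$, let $f^q(g)$ be the point of $\PP$ such that $q(x)\vdash f(gx)\in U$ for each of its basic neighborhoods $U$. This point exists and is unique by Fact \ref{fact-st}. Since $q$ is $M$-definable, the condition is first order over $M$. Hence $f^q\in\cF$, and
\begin{equation}\label{eq-limit}
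f^q(g)=\st_N(f(ga))\qquad\text{whenever } N\succ M,\ g\in G(N),\ a\models q|N .
\end{equation}
Put
\[
F_q(g)=\{f^q(g): f\in\cF\}\setminus\{\infty\},\qquad
d(q)=\max_{g\in G}\ \dim(F_q(g)/M).
\]
In the situation of \eqref{eq-limit} we have $F_q(g)=\res_N(M\langle ga\rangle)$. This is a field between $M$ and $M\langle g\rangle$, so $d(q)\le n$. Finally, for $f\in\cF$ put
\[
S_{q,f}=\{s\in G: f^q(xs)=f^q(x)\text{ for almost all }x\in G\}.
\]
This is an $M$-definable subgroup, because dimension is definable and translation invariant.

\begin{lemma}\label{lem-parameters}
Let $g\in G$ and $F=F_q(g)$.
\begin{enumerate}
\item[(i)] For every $f\in\cF$, the coset $gS_{q,f}$ is definable over $F$.
\item[(ii)] If $F=M$, then the type $gq$ is definable over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ realize the global type $gq$. Then $F=\res_\M(M\langle b\rangle)$, and $f^q(xg)=\st_\M(f(xb))$ for all $x\in G$. We use Lemma \ref{lem-domination} with $N=\M$, $N'=\M\langle b\rangle$ and $y$ in $\M$.

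(i) Let $\sigma\in\Aut(\M/F)$, and let $x\in G$ be generic over $F$. Consider any ball $D=\{u: v(u-c)>v(e)\}$, where $c,e\in\M$ and $e\neq0$. The pairs $(c,e)$ defining $D$ form an open set, so we may assume that $\dim(x,c,e/F)=n+2$. By Lemma \ref{lem-domination}, the tuples $(x,c,e)$ and $\sigma^{-1}(x,c,e)$ have the same type over $M\langle b\rangle$. Since balls are clopen in $\PP$,
\begin{align*}
f^q(xg)\in D&\iff f(xb)\in D\iff f(\sigma^{-1}(x)b)\in\sigma^{-1}(D)\\
&\iff f^q(\sigma^{-1}(x)g)\in\sigma^{-1}(D)\iff f^q(x\sigma(g))\in D .
\end{align*}
Balls separate the points of $\PP$, so $f^q(xg)=f^q(x\sigma(g))$. This holds for all $x$ generic over $F$, and therefore for almost all $x$. Replacing $x$ by $xg^{-1}$ shows that $g^{-1}\sigma(g)\in S_{q,f}$. Thus the definable set $gS_{q,f}$ is invariant under $\Aut(\M/F)$, as required.

(ii) When $F=M$, the dimension hypothesis of Lemma \ref{lem-domination} holds for every $y$ in $\M$. So tuples from $\M$ with the same type over $M$ have the same type over $M\langle b\rangle$. In other words, $gq$ is $M$-invariant. Being definable, it is definable over $M$.
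\end{proof}

\subsection{Existence of cocompact dfg subgroups}

Fix an $M$-definable global type $q$ on $G$ with $d(q)$ least possible. (There is at least one $M$-definable type, that of the identity.)

\begin{lemma}\label{lem-cocompact}
For every $f\in\cF$, the subgroup $S_{q,f}$ is cocompact.
\end{lemma}

\begin{proof}
Suppose that one of these subgroups, say $S$, is not cocompact. By definable Skolem functions there is an $M$-definable map $\theta\colon\M^\times\to G$ with $\theta(t)\notin B_{v(t)}S$ for all $t$. The conditions $v(t)>\Gamma_\M$ and $t\in\bigcap_m P_m$ determine a complete $\emptyset$-definable global type, since they put the value at $t$ of a nonzero polynomial in the same coset of $P_m$ as its lowest nonzero coefficient. Let $r$ be the image of this type under $\theta$. Then $r$ is $M$-definable and
\begin{equation}\label{eq-escape}
r(x)\vdash x\notin B_\gamma S\qquad\text{for all }\gamma\in\Gamma_\M .
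\end{equation}
Let $q'=\tp(a'a/\M)$, where $a'\models r$ and $a\models q|\M\langle a'\rangle$. This type is $M$-definable. From \eqref{eq-limit} and $\st_\M=\st_\M\circ\st_{\M\langle a'\rangle}$ we get $f^{q'}=(f^q)^r$ for all $f\in\cF$.

Choose $g\in G$ with $\dim(F_{q'}(g)/M)=d(q')$. Put $N=M\langle g\rangle$, let $c\in G$ realize $r|N$, and put
\[
L=\dcl(F_q(gc))\sq N\langle c\rangle .
\]
For all $f\in\cF$ we have $f^{q'}(g)=\st_N(f^q(gc))$, so $F_{q'}(g)\sq\res_N(L)$. Therefore
\[
d(q')\le\dim(\res_N(L)/M)\le\dim(L/M)\le d(q).
\]
By the choice of $q$ these are equalities. By Lemma \ref{lem-degree}, every element of $L$ is bounded over $N$. So every element of $\Gamma_L$ is less than some element of $\Gamma_N$.

By Lemma \ref{lem-parameters}(i), the coset $gcS$ is definable over the model $L$. It therefore meets $B_\gamma$ for some $\gamma\in\Gamma_L$, and hence for some $\gamma\in\Gamma_N$. The definably compact set $g^{-1}B_\gamma$ is then $N$-definable, so it lies in $B_\delta$ for some $\delta\in\Gamma_N$. Thus $c\in B_\delta S$, contradicting \eqref{eq-escape}.
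\end{proof}

\begin{lemma}\label{lem-dfg}
If $\dim S_{q,f}=n$ for every $f\in\cF$, then $G$ has dfg.
\end{lemma}

\begin{proof}
Let $g\in G$ be generic over $M$. Given $f\in\cF$, choose $s\in S_{q,f}$ with $\dim(s/M,g)=n$. Then $g$ is generic over $M\langle s\rangle$, so $f^q(g)=f^q(gs)$. But $g$ and $gs$ are algebraically independent over $M$, so this common value lies in $\PP(M)$. Hence $F_q(g)=M$. By Lemma \ref{lem-parameters}(ii), $gq$ is $M$-definable for every $g$ generic over $M$.

Fix one such $g$ and put $q_0=gq$. Given any $h\in G$, choose $g'\equiv_M g$ generic over $M\langle h\rangle$. Since $q$ and $q_0$ are $M$-invariant, $g'q=q_0$. Since $hg'$ is generic over $M$, the type $hq_0=(hg')q$ is $M$-definable. So $q_0$ witnesses dfg.
\end{proof}

\begin{theorem}\label{thm-cocompact}
Every $M$-definable group $G$ has an $M$-definable cocompact dfg subgroup.
\end{theorem}

\begin{proof}
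We use induction on $n=\dim G$. If every $S_{q,f}$ has dimension $n$, as happens when $n=0$, then $G$ itself has dfg by Lemma \ref{lem-dfg}. Otherwise some $S_{q,f}$ has smaller dimension, and by induction it has an $M$-definable cocompact dfg subgroup. This subgroup is cocompact in $G$ by Lemma \ref{lem-cocompact} and transitivity.
\end{proof}

\section{Actions on definably compact quotients}\label{sec-actions}

In this section $H$ is a cocompact definable subgroup of $G$, say $G=BH$ with $B$ definably compact. Both lemmas concern the action of $G$ on $G/H$, but we phrase them inside $G$. The first says that the limit of an orbit along a dfg type has a finite orbit.

\begin{lemma}\label{lem-orbit}
Let $K\le G$ be a definable subgroup with dfg, witnessed by a type $q(h)$. For every $x\in G$ there is $z\in G$ such that
\begin{enumerate}
\item[(i)] $q(h)\vdash hx\in VH$ for every definable neighborhood $V$ of $z$;
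\item[(ii)] $K\cap zHz^{-1}$ has finite index in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\models q$. In $\M\langle a\rangle$ choose $b\in B\cap axH$, and put $z=\st_\M(b)$. Then (i) holds. Let $s$ belong to $\stab(q)=\{s\in K: sq=q\}$. For each $V$ as in (i), the point $sax$ lies in both $VH$ and $sVH$, so $V^{-1}sV$ meets $H$. As $H$ is closed, $z^{-1}sz\in H$. Thus the definable group $K\cap zHz^{-1}$ contains $\stab(q)$. Its index in $K$ is small, because $q$ has a small number of translates, and hence finite by saturation.
\end{proof}

The second lemma plays the part of Poincar\'e recurrence.

\begin{lemma}\label{lem-null}
Let $Y\sq G$ be closed and definable, with $YH=Y$. Suppose that $q(h)$ is a definable global type on $G$ such that $q(h)\vdash hx\notin Y$ for every $x\in G$. Then $\mu(Y)=0$ for every left-invariant finitely additive probability measure $\mu$ on the definable subsets of $G$.
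\end{lemma}

\begin{proof}
Enlarge $M$ so that $B$, $Y$ and $q$ are $M$-definable. Put $M_0=M$, and for $i\ge1$ choose $h_i\in G$ realizing $q|M_{i-1}$ and put $M_i=M_{i-1}\langle h_i\rangle$. We show that no point lies in $n+1$ of the sets $h_i^{-1}Y$. This gives $k\mu(Y)\le n$ for all $k$, and so $\mu(Y)=0$.

Consider the closed $M_i$-definable sets
\[
Z_i=B\cap h_1^{-1}Y\cap\dots\cap h_i^{-1}Y .
\]
The sequence $(h_i)$ is indiscernible over $M$, each $h_i^{-1}Y$ is a union of left cosets of $H$, and $B$ meets every such coset. So it suffices to show that $Z_{n+1}$ is empty.

If it is not, choose $x_{n+1}\in Z_{n+1}(M_{n+1})$, and define $x_{i-1}=\st_{M_{i-1}}(x_i)$ for $i=n+1,\dots,1$, taking standard parts in $B$. By downward induction $x_i\in Z_i(M_i)$. For $i\geq1$ we thus have $h_ix_i\in Y$, whereas $h_ix_{i-1}\notin Y$ because $h_i\models q|M_{i-1}$. So $x_i$ and its standard part $x_{i-1}$ have different types over $M\langle h_i\rangle$.

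On the other hand, $\res_{M_{i-1}}(M\langle h_i\rangle)=F_q(1)=M$. Take an $M$-definable chart containing $x_{i-1}$; it also contains $x_i$. Apply Lemma \ref{lem-domination} to $M_{i-1}\prec M_i$, with $b=h_i$ and with $y,y'$ the coordinates of $x_i,x_{i-1}$. Its conclusion fails, so its dimension hypothesis must fail:
\[
\dim(x_{i-1}/M)<\dim(x_i/M)\qquad(1\le i\le n+1).
\]
Hence $\dim(x_{n+1}/M)\ge n+1$, which is impossible for a point of $G$.
\end{proof}

\section{The dfg/fsg decomposition and dfg components}\label{sec-main}

Two subgroups are \emph{commensurable} if their intersection has finite index in both.

\begin{remark}\label{rem-commensurable}
Definable dfg subgroups $H,K\le G$ are commensurable if and only if $H$, $K$ and $H\cap K$ have the same dimension. Indeed, suppose that the dimensions agree. The set $G/H$ is definable by Fact \ref{fact-quotient}, and the nonempty fibers of $K\to G/H$ are the cosets of $H\cap K$. So the image has dimension $0$, and $[K:H\cap K]$ is finite. By symmetry so is $[H:H\cap K]$. The converse is clear.
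\end{remark}

\begin{theorem}\label{thm-decomposition}
Let $G$ be a definably amenable $M$-definable group. Then $G$ has an $M$-definable normal dfg subgroup which is the kernel of an $M$-definable homomorphism onto an $M$-definable fsg group.
\end{theorem}

\begin{proof}
Let $\mu$ witness definable amenability. By Theorem \ref{thm-cocompact} there is an $M$-definable cocompact subgroup $H$ with dfg, witnessed by a type $q$. By Remark \ref{rem-commensurable}, the definable set
\[
E=\{z\in G:\dim(H\cap zHz^{-1})=\dim H\}
\]
consists of those $z$ for which $zHz^{-1}$ is commensurable with $H$. So $E$ is a definable subgroup containing $H$. In particular it is closed.

\begin{claim}
$E=G$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $g\in G\setminus E$. Choose a definable open neighborhood $U$ of $1$ with $U^{-1}gU\cap E=\emptyset$. Then $UE$ and $gUE$ are disjoint. The set $Y=G\setminus UE$ is closed, and $YH=Y$. For every $x\in G$, Lemma \ref{lem-orbit} with $K=H$ gives $z\in E$ such that $q(h)\vdash hx\in UzH$, and $UzH$ is disjoint from $Y$. So $\mu(Y)=0$ by Lemma \ref{lem-null}. The disjoint sets $UE$ and $gUE$ then both have measure $1$, a contradiction.
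\end{proof}

Let $H_1=\bigcap_{g\in G}gHg^{-1}$, an $M$-definable normal subgroup of $G$. By the claim, each $H\cap gHg^{-1}$ contains a definable normal subgroup $H'$ of $H$ of finite index. The type $q$ concentrates on one coset of $H'$, so $\stab(q)\le H'$. Hence $\stab(q)\le H_1$, and $H_1$ has small, thus finite, index in $H$. It follows that $H_1$ is cocompact in $G$. Also, some $H$-translate of $q$ concentrates on $H_1$, and it witnesses that $H_1$ has dfg.

By Fact \ref{fact-quotient}, the group $C=G/H_1$ and the quotient map may be taken $M$-definable. By cocompactness and Fact \ref{fact-groups}(ii), $C$ is a continuous definable image of a definably compact set. So $C$ has fsg by Fact \ref{fact-fsg}, and $1\to H_1\to G\to C\to1$ is the required sequence.
\end{proof}

We finish with dfg components, for which no amenability is assumed.

\begin{theorem}\label{thm-components}
A definable dfg subgroup of a definable group $G$ is a dfg component if and only if it is cocompact. If $H$ and $K$ are dfg components, then $K$ is commensurable with a conjugate of $H$.
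\end{theorem}

\begin{proof}
Let $H$ be any cocompact dfg subgroup; one exists by Theorem \ref{thm-cocompact}. Let $K$ be any definable dfg subgroup. By Lemma \ref{lem-orbit}, some $K\cap zHz^{-1}$ has finite index in $K$. Hence $\dim K\le\dim H$, and $H$ is a dfg component.

If $K$ is also a dfg component, then $K$, $zHz^{-1}$ and their intersection have the same dimension. By Remark \ref{rem-commensurable}, $K$ is commensurable with $zHz^{-1}$, and so $K$ is cocompact. Thus every dfg component can play the role of $H$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGJ} P. And\'ujar Guerrero and W. Johnson, Around definable types in $p$-adically closed fields, \emph{Ann. Pure Appl. Logic} 175 (2024); arXiv:2208.05815.

\bibitem{CP} A. Conversano and A. Pillay, Connected components of definable groups and $o$-minimality I, \emph{Adv. Math.} 231 (2012), 605--623.

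\bibitem{vdD} L. van den Dries, Algebraic theories with definable Skolem functions, \emph{J. Symb. Log.} 49 (1984), 625--629.

\bibitem{EHS} C. Ealy, D. Haskell and P. Simon, Residue field domination in some henselian valued fields, arXiv:2212.05188.

\bibitem{F} H. Furstenberg, A note on Borel's density theorem, \emph{Proc. Amer. Math. Soc.} 55 (1976), 209--212.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, Groups, measures, and the NIP, \emph{J. Amer. Math. Soc.} 21 (2008), 563--596.

\bibitem{HP} E. Hrushovski and A. Pillay, Groups definable in local fields and pseudo-finite fields, \emph{Israel J. Math.} 85 (1994), 203--262.

\bibitem{J} W. Johnson, A note on fsg groups in $p$-adically closed fields, \emph{Math. Log. Q.} 69 (2023); arXiv:2108.06092.

\bibitem{JY1} W. Johnson and N. Yao, On non-compact $p$-adic definable groups, \emph{J. Symb. Log.} 87 (2022); arXiv:2103.12427.

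\bibitem{JY2} W. Johnson and N. Yao, Abelian groups definable in $p$-adically closed fields, \emph{J. Symb. Log.}; arXiv:2206.14364.

\bibitem{JY3} W. Johnson and N. Yao, One-dimensional subgroups and connected components in non-abelian $p$-adic definable groups, \emph{J. Symb. Log.}; arXiv:2308.01527.

\bibitem{LV} D. Luna and Th. Vust, Plongements d'espaces homog\`enes, \emph{Comment. Math. Helv.} 58 (1983), 186--245.

\bibitem{Mac} A. Macintyre, On definable subsets of $p$-adic fields, \emph{J. Symb. Log.} 41 (1976), 605--610.

\bibitem{PSta} Y. Peterzil and S. Starchenko, Topological groups, $\mu$-types and their stabilizers, \emph{J. Eur. Math. Soc.} 19 (2017), 2965--2995.

\bibitem{PSte} Y. Peterzil and C. Steinhorn, Definable compactness and definable subgroups of o-minimal groups, \emph{J. London Math. Soc.} 59 (1999), 769--786.

\bibitem{P} A. Pillay, On fields definable in $\Qp$, \emph{Arch. Math. Logic} 29 (1989), 1--7.

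\bibitem{PY} A. Pillay and N. Yao, On minimal flows, definably amenable groups, and o-minimality, \emph{Adv. Math.} 290 (2016), 483--502.

\bibitem{PYZ} A. Pillay, N. Yao and Z. Zhang, On groups definable in $p$-adically closed fields, arXiv:2601.20565.

\bibitem{SS} P. Simon and S. Starchenko, On forking and definability of types in some dp-minimal theories, \emph{J. Symb. Log.} 79 (2014); arXiv:1407.0222.

\bibitem{V} M. Vicar\'ia, Residue field domination in henselian valued fields of equicharacteristic zero, arXiv:2109.08243.

\bibitem{YZ} N. Yao and Z. Zhang, Newelski's conjecture for $o$-minimal and $p$-adic groups, arXiv:2602.01810.

\bibitem{Zhang} Z. Zhang, On the uniformity of definably amenable radicals and dfg-fsg decompositions in $p$-adically closed fields, arXiv:2611.29554.

\end{thebibliography}

\end{document}
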